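\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,stmaryrd,enumitem,tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand\nat{\mathbb{N}}
\newcommand\calR{\mathcal{R}}
\newcommand\calG{\mathcal{G}}
\newcommand\seq[1]{\langle #1\rangle}
\newcommand\suc{\mathsf{suc}}
\newcommand\cons{\mathsf{cons}}
\newcommand\tg[1]{\llbracket #1\rrbracket}
\newcommand\pto{\twoheadrightarrow^{p}}
\newcommand\mto{\twoheadrightarrow^{m}}
\newcommand\run{\rightsquigarrow}
\newcommand\ol{\overline}

\begin{document}

\title{Partial Order Infinitary Term Graph Rewriting Is Confluent}
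\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{infinitary rewriting, term graphs, partial order, confluence,
  normalisation}

\begin{abstract}
  We prove that transfinite term graph rewriting is confluent if the
  outcome of a reduction is taken to be the limit inferior of its
  contexts. For orthogonal systems this was known up to bisimilarity,
  which forgets all sharing, and for forks in which one side is a
  single step. We obtain it up to isomorphism and for reductions of
  any ordinal length. The only hypothesis is that redexes do not
  overlap, except at the root and with the same contractum. Left-hand
  sides may be non-linear, cyclic or infinite. It follows that every
  term graph has exactly one normal form, which also fixes the sharing
  among its undefined nodes.

  We then answer the same question for metric convergence. Over a
  signature with a binary constructor, such a system is confluent in
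  the metric model if and only if it has no collapsing rule. In
  contrast to term rewriting, the rule $I(x)\to x$ alone already
  destroys confluence.
\end{abstract}

\maketitle

\section*{Introduction}

Term graph rewriting \cite{BEG87} is the form in which rewriting is
usually implemented: a duplicated argument is stored once, and
recursion may be tied into a cycle. A lazy program can run forever on
such a graph while building an infinite structure. One would like to
say which graph it builds, and to know that the answer does not depend
on the order of evaluation.

For terms, a good answer was given by Bahr \cite{Bah14}. Each step has
a \emph{context}, the term with the contracted redex replaced by
$\bot$, and the outcome of a transfinite reduction is the limit
inferior of these contexts in the order on partial terms. A part of
the term that is rewritten again and again turns into $\bot$, and the
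rest survives. With this \emph{strong $p$-convergence}, orthogonal
left-finite systems are infinitarily confluent. With the older metric
notion, strong $m$-convergence, they are not \cite{KKSV95}.

Both notions have since been defined for term graphs
\cite{Bah12,Bah18}. To our knowledge, it has remained open whether the
resulting calculi are confluent. There are two partial results.
Unravelling graphs to terms gives confluence of strong $p$-convergence
\emph{up to bisimilarity} for orthogonal left-finite systems
\cite{Bah12}. This says nothing about sharing, which is the reason for
using graphs in the first place. Later, a theory of residuals for term
graphs led to an infinitary strip lemma, to compression, and to a
correspondence with B\"ohm reduction \cite{Bah17}. The strip lemma
joins a transfinite reduction with a single step, but not with a
second transfinite reduction.

In this paper we settle the problem for both modes of convergence. Our
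systems are \emph{weakly non-overlapping}
(Definition~\ref{def:overlap}), a class that contains all orthogonal
ones. We show that
\begin{itemize}
\item strong $p$-convergence is confluent up to isomorphism
  (Theorem~\ref{thm:cr}),
\item every term graph has a unique normal form
  (Corollary~\ref{cor:un}), and
\item strong $m$-convergence is confluent if no rule is collapsing,
  and otherwise fails to be confluent as soon as the signature has a
  binary constructor (Theorems~\ref{thm:mcr} and~\ref{thm:notmcr}).
\end{itemize}
These results need neither left-linearity nor left-finiteness, although
the theorem for terms assumes both. In particular, they cannot be
obtained by unravelling: Example~\ref{exa:nonlinear} is a system that
is confluent on graphs but not on terms.

The proof rests on the idea of \cite{Bah14} that $\bot$ arises exactly
where contraction never comes to rest. We turn this into a monotone
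piece of bookkeeping. A \emph{record} lists the nodes that have been
created, the nodes that have been consumed, and the identifications
made by redirecting edges. Nothing is ever removed from a record. We
show that the limit inferior of a reduction can be read off from the
union of its records, a $\bot$ being a class of identified nodes that
have all been consumed. Two reductions are then joined by taking the
least upper bound of their records.

\subsubsection*{Outline}
Section~\ref{sec:prelim} fixes the notation for term graphs and their
rewriting systems. Section~\ref{sec:conv} recalls the two modes of
convergence and shows by examples what has to be proved. Records are
introduced in Section~\ref{sec:records}. In Section~\ref{sec:compare}
we prove that they capture strong $p$-convergence exactly, and we
deduce confluence and normalisation. Section~\ref{sec:metric} treats
metric convergence, and Section~\ref{sec:concl} discusses related work.

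\section{Preliminaries}
\label{sec:prelim}

We use ordinals and transfinite induction freely. Apart from that, the
paper relies on two published results, which are stated as
Theorem~\ref{thm:liminf} and Theorem~\ref{thm:total}.

\subsection{Partial Orders}

A partially ordered set is a \emph{complete semilattice} if it has a
least element, least upper bounds of directed sets, and greatest lower
bounds of non-empty sets. The \emph{limit inferior} of a sequence
$(c_\iota)_{\iota<\lambda}$ in it is
\[
  \liminf_{\iota\to\lambda} c_\iota
  = \bigsqcup_{\beta<\lambda}\ \bigsqcap_{\beta\le\iota<\lambda} c_\iota .
\]
It does not change if we drop a proper prefix of the sequence, or if we
replace each entry by a non-empty block of copies of itself. For a
cofinal set $J\subseteq\lambda$ we write $\liminf_{\iota\in J}c_\iota$
for the limit inferior of the subsequence indexed by $J$. A statement
holds \emph{for large $\iota$} if it holds for all $\iota$ from some
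index on.

\subsection{Term Graphs}

A \emph{signature} $\Sigma$ is a set of symbols with finite arities,
and $\Sigma_\bot$ extends it by a new constant $\bot$. A \emph{graph}
is a set of nodes, each of which has a label in $\Sigma_\bot$. A node
$n$ whose label has arity $k$ has successors
$\suc_0(n),\dots,\suc_{k-1}(n)$. A \emph{term graph} is a graph with a
root from which all nodes are reachable. It may be infinite or cyclic.
It is \emph{total} if no node is labelled $\bot$.

A \emph{position} of a term graph $g$ is a sequence $\pi\in\nat^*$ that
describes a path from the root. We write $g(\pi)$ for the label at the
end of this path, and $\pi\sim_g\pi'$ if two paths end in the same
node. Isomorphic term graphs are identified. Thus $g$ is determined by
its positions, their labels, and $\sim_g$. Forgetting $\sim_g$ leaves a
possibly infinite term, the \emph{unravelling} of $g$. Term graphs with
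the same unravelling are \emph{bisimilar}.

We put $g\le_\bot h$ if some map from the nodes of $g$ to those of $h$
preserves the root, and preserves the label and the successors of each
node not labelled $\bot$.

\begin{thm}[limit inferior of term graphs, \cite{Bah12,Bah18}]
  \label{thm:liminf}
  Term graphs form a complete semilattice under $\le_\bot$. Let
  $\lambda$ be a limit ordinal and
  $h=\liminf_{\iota\to\lambda}c_\iota$. Each position of $h$ is a
  position of $c_\iota$ for large $\iota$, and for positions $\pi,\pi'$
  of $h$ the following holds:
  \begin{enumerate}[label=(\roman*)]
  \item $h(\pi)=f$ if $c_\iota(\pi)=f$ for large $\iota$, and
    $h(\pi)=\bot$ if there is no such $f$;
  \item $\pi\sim_h\pi'$ iff $\pi\sim_{c_\iota}\pi'$ for large $\iota$.
  \end{enumerate}
\end{thm}

For a node $n$ of $g$, the \emph{local truncation} $g\backslash n$ is
obtained by relabelling $n$ with $\bot$, deleting its outgoing edges,
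and removing the nodes that have become unreachable.

\subsection{Term Graph Rewriting Systems}

We follow Barendregt et al.\ \cite{BEG87}. A \emph{rule} $\rho$ is a
graph labelled by symbols of $\Sigma$ and by nullary variables, with a
\emph{left root} $l$ and a \emph{right root} $r$. Every node is
reachable from $l$ or from $r$, and $l$ is not labelled by a variable.
Each variable labels at most one node, and this node is reachable from
$l$. The nodes reachable from $l$ form the \emph{left-hand side}. They
are divided into \emph{variable nodes} and \emph{pattern nodes}. The
remaining nodes are called \emph{new}. A rule is \emph{collapsing} if
$r$ is a variable node, \emph{left-linear} if its left-hand side is a
tree, and \emph{left-finite} if its left-hand side is finite. A
\emph{graph rewriting system} (GRS) is a set of rules over a signature.

\begin{defi}[redex, reduction step]
  \label{def:step}
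  A \emph{redex} in a graph $g$ is a rule $\rho$ together with a map
  $\varphi$ from its left-hand side to the nodes of $g$ that preserves
  the label and the successors of each pattern node. Its \emph{root} is
  $n=\varphi(l)$. In a term graph, the redex is contracted in three
  phases:
  \begin{enumerate}
  \item For each new node $v$, add a node $\varphi(v)$ with the label
    of $v$ and with successors $\varphi(\suc_i(v))$.
  \item Redirect all edges that end in $n$, including those just added,
    to $\varphi(r)$. If $n$ is the root of $g$, make $\varphi(r)$ the
    root.
  \item Remove all unreachable nodes.
  \end{enumerate}
  If the result is $h$, we write $g\to_n h$. The redex is
  \emph{circular} if $\varphi(r)=n$. In that case there are no new
  nodes, and $h=g$.
\end{defi}

A rule that is not left-linear, such as $d(x,x)\to e$, applies only if
the two arguments are the same node.

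\begin{defi}[weakly non-overlapping]
  \label{def:overlap}
  A GRS is \emph{weakly non-overlapping} if any two redexes
  $(\rho,\varphi)$ and $(\rho',\varphi')$ in any term graph satisfy the
  following:
  \begin{enumerate}[label=(N\arabic*)]
  \item\label{N1} If their roots differ, then neither root is the image
    of a pattern node of the other redex.
  \item\label{N2} If their roots coincide, then they have the same
    contractum. That is, there is a label-preserving bijection
    $v\mapsto v'$ between the new nodes of $\rho$ and $\rho'$ such
    that, putting $\varphi(v)=\varphi'(v')$, we have
    $\varphi(r)=\varphi'(r')$ and
    $\varphi(\suc_i(v))=\varphi'(\suc_i(v'))$ for all new $v$ and all
    $i$.
  \end{enumerate}
  It is \emph{orthogonal} if, moreover, all rules are left-linear and
  distinct redexes have distinct roots.
\end{defi}

The two conditions carry over to graphs without a root, since a
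violation is already present in the term graph reachable from the root
of one of the two redexes.

\section{Infinitary Term Graph Rewriting}
\label{sec:conv}

We now recall how the outcome of a transfinite reduction is defined,
and we look at two examples that will accompany us through the paper.

\begin{defi}[strong $p$-convergence, \cite{Bah14,Bah12}]
  A \emph{reduction} of length $\alpha$ consists of term graphs
  $(g_\iota)_{\iota\le\alpha}$ and steps
  $g_\iota\to_{n_\iota}g_{\iota+1}$ for $\iota<\alpha$. The
  \emph{context} of the $\iota$-th step is
  $c_\iota=g_\iota\backslash n_\iota$. The reduction \emph{strongly
  $p$-converges}, written $g_0\pto g_\alpha$, if
  \[
    g_\lambda=\liminf_{\iota\to\lambda}c_\iota
    \qquad\text{for each limit ordinal }\lambda\le\alpha .
  \]
  It is \emph{total} if $g_\iota$ is total for all $\iota\le\alpha$.
\end{defi}

The metric model concerns total term graphs. A reduction
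\emph{strongly $m$-converges}, written $g_0\mto g_\alpha$, if at each
limit ordinal $\lambda\le\alpha$ the depth of the contracted nodes tends
to infinity and the term graphs converge to $g_\lambda$ in the metric of
\cite{Bah12}. We shall use this notion only through the following
characterisation.

\begin{thm}[$m$-convergence = total $p$-convergence, \cite{Bah12}]
  \label{thm:total}
  A reduction in a GRS strongly $m$-converges iff it strongly
  $p$-converges and is total.
\end{thm}

Both relations $\pto$ and $\mto$ are transitive. \emph{Confluence}
therefore means that any two reducts of a term graph have a common
reduct. For finite reductions this fails even in orthogonal systems.

\begin{exa}[a cycle of collapsing redexes, \cite{KKSV94}]
  \label{exa:cycle}
  Take the rules $A(x)\to x$ and $B(x)\to x$ and the term graph with
  the two nodes $n_1=A(n_2)$ and $n_2=B(n_1)$, rooted at $n_1$.
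  Contracting $n_1$ leaves a single $B$-node pointing to itself, and
  contracting $n_2$ leaves such an $A$-node. Both remaining redexes are
  circular, so no finite reduction joins the two graphs. However, a
  circular redex can be contracted $\omega$ times. All contexts are then
  $\bot$, and so both graphs strongly $p$-converge to $\bot$.
\end{exa}

The next example shows how much is lost by working up to bisimilarity.

\begin{figure}
  \centering
  \begin{tikzpicture}[>=latex,xscale=1.8,yscale=1.2]
    \foreach \i in {0,1,2,3} {
      \node (s\i) at (\i,1) {$\cons$};
      \node (t\i) at (\i,0) {$I$};
      \node at (\i,1.4) {\scriptsize $s_{\i}$};
      \node at (\i,-0.4) {\scriptsize $t_{\i}$};
      \draw[->] (s\i) -- (t\i);
    }
    \node (s4) at (4,1) {$\cdots$};
    \node (t4) at (4,0) {$\cdots$};
    \foreach \i/\j in {0/1,1/2,2/3,3/4} {
      \draw[->] (s\i) -- (s\j);
      \draw[->] (t\i) -- (t\j);
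    }
  \end{tikzpicture}
  \caption{A list that points into a tower of collapsing redexes.}
  \label{fig:tower}
\end{figure}

\begin{exa}[sharing in the limit]
  \label{exa:tower}
  Take the rule $I(x)\to x$ and the term graph of
  Figure~\ref{fig:tower}, with nodes $s_i=\cons(t_i,s_{i+1})$ and
  $t_i=I(t_{i+1})$ and root $s_0$. Contracting $t_0,t_2,t_4,\dots$ gives
  a list in which entry $i$ and entry $i+1$ are shared for even $i$.
  Contracting $t_1,t_3,t_5,\dots$ shares them for odd $i$. The two
  results are bisimilar but different. Contracting all the $t_i$ in
  order gives a normal form in which all entries are one and the same
  $\bot$-node. Every other partition of the entries describes another
  normal form with the same unravelling. No theorem about unravellings
  can tell which of these are reachable.
\end{exa}

\section{Records}
\label{sec:records}

From here on we fix a weakly non-overlapping GRS $\calR$ and a term
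graph $g^\circ$ with root $n^\circ$. In this section we describe the
rewriting of $g^\circ$ as a process that only accumulates information.
Instead of being deleted, a contracted node is marked as dead and is
identified with its contractum.

\subsection{Records and Events}

Different reductions have to call the same node by the same name. We
therefore name a new node after the node whose contraction created it.
A \emph{name} is a sequence $\seq{m,w_1,\dots,w_k}$, where $m$ is a node
of $g^\circ$ and $w_1,\dots,w_k\in\nat^*$. We write $m$ for $\seq m$,
and $a/w$ for the name $a$ with $w$ appended. A \emph{port} of $a$ is a
pair $a.i$ with $i\in\nat$. It stands for the $i$-th outgoing edge of
$a$. Names and ports together are called \emph{points}.

\begin{defi}[record]
  A \emph{record} $\sigma=(C,D,\approx)$ consists of a set $C$ of pairs
  of a name and a label in $\Sigma_\bot$, a set $D$ of names, and an
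  equivalence relation $\approx$ on points. If $(a,f)\in C$, then $a$ is
  a \emph{cell} with label $f$. The names in $D$ are \emph{dead}, and the
  cells not in $D$ are \emph{live}. The record is \emph{well-formed} if
  \begin{enumerate}[label=(W\arabic*)]
  \item\label{W1} each cell has only one label, and each dead name is a
    cell,
  \item\label{W2} no $\approx$-class contains two live cells, and
  \item\label{W3} if $a$ is not dead, then no name $a/w$ is a cell, and
    each such name and each of its ports is alone in its class.
  \end{enumerate}
\end{defi}

Ordered by componentwise inclusion $\sqsubseteq$, records form a
complete lattice. The join $\sqcup$ takes unions and then closes the
third component under transitivity. For a chain, the join is simply the
componentwise union. The join of a non-empty chain of well-formed
records is well-formed, because a violation of one of the three
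conditions would be present in some member of the chain.

\begin{defi}[graph of a record]
  Let $\sigma$ be well-formed. The nodes of the graph $\calG(\sigma)$
  are the classes $[p]$ of points. A class that contains a live cell $a$
  has the label of $a$ and the successors $[a.0],[a.1],\dots$, as many as
  the arity of that label demands. All other classes are labelled $\bot$.
  The term graph $\tg\sigma$ is the part of $\calG(\sigma)$ reachable
  from $[n^\circ]$. A point or a class is \emph{reachable} in $\sigma$
  if it belongs to this part.
\end{defi}

The \emph{initial record} $\sigma^\circ$ has the nodes of $g^\circ$ as
its cells, no dead names, and the equivalence generated by
$m.i\approx\suc_i(m)$. It is well-formed, and $\tg{\sigma^\circ}=g^\circ$.

For a set $A$ of live cells, let $\sigma-A$ be the record in which these
cells are dead as well. It is well-formed if $\sigma$ is. For a reachable
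live cell $a$ we have
\begin{equation}
  \label{eq:context}
  \tg{\sigma-\{a\}}=\tg\sigma\backslash[a].
\end{equation}

Next we express redexes in terms of records. In each rule we fix, for
every variable node, one edge from a pattern node to it. Every new node
$v$ is reached from $r$ by a path through new nodes only. Let
$w_v\in\nat^*$ be the lexicographically least among the shortest such
paths.

\begin{defi}[event]
  An \emph{event} $e$ is a rule together with a name $\ol v$ for each
  pattern node $v$. These names are its \emph{pattern cells}, and
  $a=\ol l$ is its \emph{subject}. For a variable node $v$ we put
  $\ol v=\ol u.i$, where the fixed edge to $v$ is the $i$-th edge of $u$.
  For a new node $v$ we put $\ol v=a/w_v$.
  \begin{enumerate}[label=(\roman*)]
  \item The event is \emph{enabled} at $\sigma$ if, for each pattern node
    $v$, the name $\ol v$ is a live cell with the label of $v$, and
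    $\ol v.i\approx\ol{\suc_i(v)}$ for all successors of $v$.
  \item Its \emph{effect} $\Delta(e)$ is the least record in which $a$ is
    dead, $a\approx\ol r$, and, for each new node $v$, the name $\ol v$ is
    a cell with the label of $v$ and $\ol v.i\approx\ol{\suc_i(v)}$ for
    all successors of $v$.
  \end{enumerate}
\end{defi}

For well-formed $\sigma$, the events enabled at $\sigma$ correspond
exactly to the redexes of $\calG(\sigma)$, via $\varphi(v)=[\ol v]$. The
redex is circular iff $a\approx\ol r$ holds in $\sigma$ already. Note
that the effect of an event does not depend on $\sigma$.

\begin{lem}[single events]
  \label{lem:event}
  Let $\sigma$ be well-formed, let $e$ be enabled at $\sigma$ with subject
  $a$, and let $\sigma'=\sigma\sqcup\Delta(e)$. Then $\sigma'$ is
  well-formed, and the following holds:
  \begin{enumerate}[label=(\roman*)]
  \item If $a$ is not reachable in $\sigma$, then
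    $\tg{\sigma'}=\tg\sigma$.
  \item If $a$ is reachable and the redex is not circular, then
    contracting it is a step $\tg\sigma\to_{[a]}\tg{\sigma'}$.
  \item If the redex is circular, then $\sigma'=\sigma-\{a\}$.
  \end{enumerate}
\end{lem}
\begin{proof}
  If the redex is circular, there are no new nodes and $a\approx\ol r$
  holds in $\sigma$. This gives (iii), well-formedness, and (i) for this
  case. So assume that it is not circular.

  Since $a$ is live, \ref{W3} tells us that the names $\ol v$ of the new
  nodes are not cells of $\sigma$, and that they and their ports are alone
  in their classes. Each of these ports occurs in at most one of the
  equations $\ol v.i\approx\ol{\suc_i(v)}$. Hence these equations merely
  attach each such port to a class, and they merge nothing else. Together
  with the new labels, they perform phase~(1) of
  Definition~\ref{def:step} on $\calG(\sigma)$.

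  The equation $a\approx\ol r$ then merges the class of $a$ with the class
  of $\ol r$. As $a$ dies, the merged class has at most one live cell, and
  it has the label and the successors of $[\ol r]$. This is phase~(2), and
  passing to $\tg{\sigma'}$ is phase~(3). So (ii) holds. If $a$ is not
  reachable, then no edge of the reachable part is redirected, which gives
  (i).

  We have also verified \ref{W1} and \ref{W2}. Finally, $\Delta(e)$
  mentions only cells of $\sigma$, names $a/w$, and ports of these. Since
  $a$ is dead in $\sigma'$, condition \ref{W3} is preserved.
\end{proof}

In case (iii) an event does more than the corresponding step, which
leaves the term graph unchanged. It anticipates the outcome of repeating
that step $\omega$ times, as in Example~\ref{exa:cycle}.

\subsection{Runs and Their Joins}

When we replay one sequence of events after another, some events will
turn out to have happened already. We allow them to be repeated without
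effect.

\begin{defi}[run]
  An event $e$ is \emph{admissible} at $\sigma$ if it is enabled at
  $\sigma$ or $\Delta(e)\sqsubseteq\sigma$. A \emph{run} consists of
  records $(\sigma_\iota)_{\iota\le\alpha}$ and events
  $(e_\iota)_{\iota<\alpha}$ such that
  \begin{enumerate}[label=(\alph*)]
  \item $\sigma_0$ is well-formed,
  \item $e_\iota$ is admissible at $\sigma_\iota$ and
    $\sigma_{\iota+1}=\sigma_\iota\sqcup\Delta(e_\iota)$, and
  \item $\sigma_\lambda=\bigsqcup_{\iota<\lambda}\sigma_\iota$ for each
    limit ordinal $\lambda\le\alpha$.
  \end{enumerate}
  We then write $\sigma_0\run\sigma_\alpha$. The run \emph{performs}
  $e_\iota$ if $e_\iota$ is enabled at $\sigma_\iota$. It is \emph{total}
  if all $\tg{\sigma_\iota}$ are total.
\end{defi}

By Lemma~\ref{lem:event}, all records of a run are well-formed. An
admissible event is enabled iff its subject is not dead.

The following lemma is the only place where Definition~\ref{def:overlap}
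is used.

\begin{lem}[two enabled events]
  \label{lem:local}
  Let $e$ and $e'$ be enabled at a well-formed record $\sigma$.
  \begin{enumerate}[label=(\roman*)]
  \item If their subjects differ, then $e$ is enabled at
    $\sigma\sqcup\Delta(e')$.
  \item If their subjects coincide, then
    $\sigma\sqcup\Delta(e)=\sigma\sqcup\Delta(e')$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (i) By \ref{W2}, the two redexes in $\calG(\sigma)$ have different
  roots. By \ref{N1}, the subject of $e'$ is not a pattern cell of $e$.
  When a record grows, an enabled event stays enabled unless one of its
  pattern cells dies, and the only name that dies here is the subject of
  $e'$.

  (ii) The bijection of \ref{N2} preserves the right root, if it is new,
  and the edges between new nodes. Hence it preserves the paths $w_v$. So
  both effects introduce the same cells with the same labels, and they
  kill the same cell. By \ref{N2} again, corresponding equations of the
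  two effects have the same left side, and their right sides are equal or
  equivalent in $\sigma$.
\end{proof}

\begin{lem}[persistence]
  \label{lem:persist}
  If $e$ is admissible at $\sigma$ and $\sigma\run\tau$, then $e$ is
  admissible at $\tau$.
\end{lem}
\begin{proof}
  We use induction on the length of the run. If $\Delta(e)$ is contained
  in some record of the run, then it is contained in $\tau$. So we may
  assume that $e$ is enabled at all records before the last one. If the
  length is a successor ordinal, then the last event either changes nothing
  or is enabled, and Lemma~\ref{lem:local} applies. If it is a limit
  ordinal, then the pattern cells of $e$ are live in all earlier records.
  They are therefore live in the union $\tau$, and $e$ is enabled there.
\end{proof}

Persistence is all that is needed to join two runs. The usual difficulty
with transfinite tiling diagrams is that the limit of a row and the limit
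of a column might disagree at a corner. Here both are the same join in a
complete lattice.

\begin{prop}[joins of runs]
  \label{prop:join}
  Let $(\sigma_\iota)_{\iota\le\alpha}$ and $(\tau_\kappa)_{\kappa\le\beta}$
  be runs with events $(e_\iota)_{\iota<\alpha}$ and
  $(f_\kappa)_{\kappa<\beta}$, and let $\sigma_0=\tau_0$. For all
  $\iota\le\alpha$ and $\kappa\le\beta$,
  \begin{enumerate}[label=(\roman*)]
  \item $(\sigma_\iota\sqcup\tau_{\kappa'})_{\kappa'\le\kappa}$ is a run
    $\sigma_\iota\run\sigma_\iota\sqcup\tau_\kappa$ with the events
    $f_{\kappa'}$, and
  \item $(\sigma_{\iota'}\sqcup\tau_\kappa)_{\iota'\le\iota}$ is a run
    $\tau_\kappa\run\sigma_\iota\sqcup\tau_\kappa$ with the events
    $e_{\iota'}$.
  \end{enumerate}
\end{prop}
\begin{proof}
  We prove both claims by induction on $(\iota,\kappa)$ in the product
  order. The sequence in (i) starts with the well-formed record
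  $\sigma_\iota$, since $\tau_0=\sigma_0\sqsubseteq\sigma_\iota$. The
  equations required at successor and limit ordinals follow from those for
  $(\tau_{\kappa'})_{\kappa'\le\kappa}$, as joins commute with joins. It
  remains to check admissibility. Let $\kappa'<\kappa$. Claim (ii) for
  $(\iota,\kappa')$ gives
  $\tau_{\kappa'}\run\sigma_\iota\sqcup\tau_{\kappa'}$. As $f_{\kappa'}$ is
  admissible at $\tau_{\kappa'}$, it is admissible at
  $\sigma_\iota\sqcup\tau_{\kappa'}$ by Lemma~\ref{lem:persist}. Claim (ii)
  is symmetric.
\end{proof}

\section{Comparing Runs and Strong \texorpdfstring{$p$}{p}-Convergence}
\label{sec:compare}

In this section we show that runs and strongly $p$-converging reductions
reach the same term graphs. Single steps are covered by
Lemma~\ref{lem:event}, so the work lies at the limit ordinals.

\subsection{The Limit Inferior as a Union}

The next lemma is the graph counterpart of the description of limits by
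volatile positions in \cite[Section~3.2]{Bah14}. Its formulation has to
accommodate two mismatches. A reduction may contract a circular redex over
and over without killing its cell, and a run may kill unreachable cells,
which no reduction can do.

\begin{lem}[limits of contexts]
  \label{lem:limit}
  Let $\lambda$ be a limit ordinal and $(\sigma_\iota)_{\iota<\lambda}$ an
  increasing sequence of well-formed records with join $\sigma$. Let
  $J\subseteq\lambda$ be cofinal, and for $\iota\in J$ let $A_\iota$ be a
  set of live cells of $\sigma_\iota$. Assume the following:
  \begin{itemize}
  \item[$(\ast)$] If $a$ is live in $\sigma_\beta$ and dead in $\sigma$,
    then there is some $\beta\le\iota<\lambda$ such that either
    $\iota\in J$ and $a\in A_\iota$, or $a$ is not reachable in
    $\sigma_\iota$.
  \end{itemize}
  Let $V$ be the set of names that lie in $A_\iota$ for cofinally many
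  $\iota\in J$. Then $V$ consists of live cells of $\sigma$, and
  \[
    \liminf_{\iota\in J}\,\tg{\sigma_\iota-A_\iota}=\tg{\sigma-V}.
  \]
\end{lem}
\begin{proof}
  A name in $V$ is live in cofinally many $\sigma_\iota$. It is thus dead
  in none of them, and so it is live in $\sigma$. Put $A_\iota=\emptyset$
  for $\iota\notin J$. Let $c_\iota=\tg{\sigma_\iota-A_\iota}$ for all
  $\iota<\lambda$, and let $h=\tg{\sigma-V}$ and
  $k=\liminf_{\iota\in J}c_\iota$.

  By induction on the length of a position $\pi$ of $h$, we show that $\pi$
  is a position of $k$ with $k(\pi)=h(\pi)$, and we find a point $p_\pi$
  with the following property:
  \begin{itemize}
  \item[$(\dagger)$] The node of $h$ at $\pi$ is the class of $p_\pi$ in
    $\sigma$. For large $\iota<\lambda$, the position $\pi$ belongs to
    $c_\iota$, and the node there is the class of $p_\pi$ in
    $\sigma_\iota$.
  \end{itemize}
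  For the empty position we take $n^\circ$. Suppose now that $\pi$ is a
  position of $h$ and of $k$, and that $p_\pi$ has been found.

  First assume that the class of $p_\pi$ contains a cell $a$ that is live
  in $\sigma-V$, with label $f$. For large $\iota$, the name $a$ is a live
  cell of $\sigma_\iota$ with label $f$, it is equivalent to $p_\pi$ there,
  and $a\notin A_\iota$. Hence $c_\iota(\pi)=f$ for large $\iota$, and
  $k(\pi)=f=h(\pi)$ by Theorem~\ref{thm:liminf}. For the successors of
  $\pi$ we can take $p_{\pi\cdot\seq i}=a.i$.

  Otherwise $h(\pi)=\bot$. We claim that $c_\iota(\pi)=\bot$ for cofinally
  many $\iota\in J$, so that $k(\pi)=\bot$ by Theorem~\ref{thm:liminf}. Let
  $\beta\in J$ be so large that $(\dagger)$ holds from $\beta$ on. If the
  class of $p_\pi$ in $\sigma_\beta$ has no live cell, then
  $c_\beta(\pi)=\bot$. So let $a$ be its live cell. Then $a\in V$, or $a$ is
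  dead in $\sigma$. In both cases there is some $\iota\ge\beta$ as in
  $(\ast)$. In $\sigma_\iota$ we have $a\approx p_\pi$. By $(\dagger)$, this
  class is reachable in $\sigma_\iota-A_\iota$, and hence in $\sigma_\iota$.
  So the second alternative of $(\ast)$ is excluded, and we have
  $\iota\in J$ and $a\in A_\iota$. By \ref{W2}, the class of $p_\pi$ has no
  live cell in $\sigma_\iota-A_\iota$. That is, $c_\iota(\pi)=\bot$.

  Thus $h$ and $k$ have the same positions and the same labels. They also
  have the same sharing. Indeed, $\pi\sim_h\pi'$ holds iff
  $p_\pi\approx p_{\pi'}$ in $\sigma$. As the equivalence of $\sigma$ is the
  union of an increasing sequence, this is the case iff
  $p_\pi\approx p_{\pi'}$ in $\sigma_\iota$ for large $\iota\in J$. By
  $(\dagger)$ and Theorem~\ref{thm:liminf}, the latter means
  $\pi\sim_k\pi'$.
\end{proof}

\subsection{From Reductions to Runs and Back}

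We apply the lemma once in each direction. For use in
Section~\ref{sec:metric} we also keep track of totality.

\begin{prop}[reductions give runs]
  \label{prop:toRun}
  Let $\sigma$ be well-formed and $S\colon\tg\sigma\pto h$. Then there is a
  run $\sigma\run\tau$ with $\tg\tau=h$. If $S$ is total, then so is the
  run.
\end{prop}
\begin{proof}
  Let $(g_\iota)_{\iota\le\alpha}$ be the term graphs of $S$. We construct
  records $\sigma_\iota$ with $\tg{\sigma_\iota}=g_\iota$, together with runs
  $\sigma\run\sigma_\iota$ each of which extends the earlier ones. We start
  with $\sigma_0=\sigma$.

  Given $\sigma_\iota$, the redex contracted in the $\iota$-th step
  corresponds to an event $e_\iota$ enabled at $\sigma_\iota$. Let $a_\iota$
  be its subject. By \eqref{eq:context}, the context of the step is
  $\tg{\sigma_\iota-\{a_\iota\}}$. If the redex is not circular, we append
  $e_\iota$ to the run and use Lemma~\ref{lem:event}(ii). If it is circular,
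  we leave the run as it is and put $\sigma_{\iota+1}=\sigma_\iota$.

  Let $\lambda\le\alpha$ be a limit ordinal. The runs constructed so far
  combine to a run that ends in
  $\sigma'=\bigsqcup_{\iota<\lambda}\sigma_\iota$. Let $V_\lambda$ be the set
  of names that occur cofinally often in $(a_\iota)_{\iota<\lambda}$. These
  are live in $\sigma'$, and we put $\sigma_\lambda=\sigma'-V_\lambda$.

  We first extend the run to $\sigma_\lambda$. For each $a\in V_\lambda$
  choose some $\iota<\lambda$ with $a_\iota=a$. The redex of $e_\iota$ is
  circular, since otherwise $a$ would be dead in $\sigma_{\iota+1}$. So
  adding $\Delta(e_\iota)$ to any record above $\sigma_\iota$ does nothing but
  kill $a$. By Lemma~\ref{lem:persist}, $e_\iota$ is admissible at $\sigma'$
  and at all records of any run from there. Appending the chosen events in
  some well-order gives a run $\sigma'\run\sigma_\lambda$.

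  To see that $\tg{\sigma_\lambda}=g_\lambda$, we apply
  Lemma~\ref{lem:limit} with $J=\lambda$ and $A_\iota=\{a_\iota\}$. We have to
  check $(\ast)$. Let $a$ be live in $\sigma_\beta$ and dead in $\sigma'$, and
  let $\gamma<\lambda$ be least such that $a$ is dead in $\sigma_\gamma$. If
  $\gamma=\iota+1$, then $a=a_\iota$ and $\iota\ge\beta$. If $\gamma$ is a limit
  ordinal, then $a\in V_\gamma$, and again $a=a_\iota$ for some
  $\iota\ge\beta$.

  Finally, let $S$ be total. Apart from the $\sigma_\iota$, the run contains
  only records of the form $\sigma'-V'$ with $V'\subseteq V_\lambda$. No cell
  of $V_\lambda$ is reachable in $\sigma'$, because the first such cell on a
  path from the root would give a $\bot$-node in $g_\lambda$. Hence all these
  records have the term graph $g_\lambda$, and the run is total.
\end{proof}

\begin{prop}[runs give reductions]
  \label{prop:toRed}
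  If $\sigma\run\tau$, then $\tg\sigma\pto\tg\tau$. If the run is total, then
  so is the reduction.
\end{prop}
\begin{proof}
  Let the run have records $(\sigma_\iota)_{\iota\le\alpha}$ and events
  $e_\iota$ with subjects $a_\iota$. Let $J$ be the set of all $\iota$ such
  that $e_\iota$ is enabled at $\sigma_\iota$ and $a_\iota$ is reachable in
  $\sigma_\iota$. Using Lemma~\ref{lem:event}, we define reductions
  $S_\iota\colon\tg{\sigma_\iota}\pto\tg{\sigma_{\iota+1}}$. If
  $\iota\notin J$, then $S_\iota$ is empty. If $\iota\in J$ and the redex is not
  circular, then $S_\iota$ contracts it. If $\iota\in J$ and the redex is
  circular, then $S_\iota$ contracts it $\omega$ times. For $\iota\in J$, every
  step of $S_\iota$ has the context $\tg{\sigma_\iota-\{a_\iota\}}$. In the
  circular case this context is $\tg{\sigma_{\iota+1}}$, so that $S_\iota$ does
  converge as stated.

  We show by induction on $\beta\le\alpha$ that the concatenation of
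  $(S_\iota)_{\iota<\beta}$ strongly $p$-converges to $\tg{\sigma_\beta}$. Only
  the case of a limit ordinal $\lambda$ needs an argument. Note that a cell
  that is live in $\sigma_\gamma$ and dead in $\sigma_\lambda$ is the subject of
  an event $e_\iota$ performed at some $\gamma\le\iota<\lambda$. For this
  $\iota$, either $\iota\in J$, or the cell is not reachable in $\sigma_\iota$.

  Suppose that $J\cap\lambda$ is cofinal in $\lambda$. By the remark just made,
  $(\ast)$ holds for $J\cap\lambda$ and $A_\iota=\{a_\iota\}$. The set $V$ is
  empty, since a cell dies only once. Lemma~\ref{lem:limit} gives
  \[
    \liminf_{\iota\in J\cap\lambda}\tg{\sigma_\iota-\{a_\iota\}}
    =\tg{\sigma_\lambda}.
  \]
  The contexts of the concatenated reduction form this very sequence, with some
  entries repeated $\omega$ times. So they have the same limit inferior.

  Otherwise there is some $\gamma<\lambda$ such that $S_\iota$ is empty for all
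  $\gamma\le\iota<\lambda$. By the induction hypothesis,
  $\tg{\sigma_\iota}=\tg{\sigma_\gamma}$ for these $\iota$. We apply
  Lemma~\ref{lem:limit} to the suffix $(\sigma_\iota)_{\gamma\le\iota<\lambda}$,
  using all its indices and $A_\iota=\emptyset$. Condition $(\ast)$ always holds
  by its second alternative. We obtain $\tg{\sigma_\lambda}=\tg{\sigma_\gamma}$,
  as required.

  Every term graph in the resulting reduction is one of the $\tg{\sigma_\iota}$.
  This proves the claim about totality.
\end{proof}

\subsection{Confluence and Normalisation}

We can now combine the two translations with the join of runs.

\begin{thm}[infinitary confluence]
  \label{thm:cr}
  In every weakly non-overlapping GRS, if $g\pto h_1$ and $g\pto h_2$, then there
  is a term graph $h$ with $h_1\pto h$ and $h_2\pto h$.
\end{thm}
\begin{proof}
  Take $g^\circ=g$. Proposition~\ref{prop:toRun} gives runs
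  $\sigma^\circ\run\tau_1$ and $\sigma^\circ\run\tau_2$ with $\tg{\tau_j}=h_j$. By
  Proposition~\ref{prop:join}, we have $\tau_j\run\tau_1\sqcup\tau_2$ for $j=1,2$.
  By Proposition~\ref{prop:toRed}, $h=\tg{\tau_1\sqcup\tau_2}$ is a common reduct.
\end{proof}

A \emph{normal form} is a term graph without a redex.

\begin{thm}[infinitary normalisation]
  \label{thm:wn}
  In every weakly non-overlapping GRS, each term graph strongly $p$-converges to a
  normal form.
\end{thm}
\begin{proof}
  Starting from $\sigma^\circ$, keep performing enabled events, and take joins at
  limit ordinals. Each event kills a different name, and there are only countably
  many names. So we arrive at a record $\tau$ at which no event is enabled. Then
  $\tg\tau$ is a normal form, and $g^\circ\pto\tg\tau$ by
  Proposition~\ref{prop:toRed}.
\end{proof}

\begin{cor}[unique normal forms]
  \label{cor:un}
  In a weakly non-overlapping GRS, each term graph $g$ strongly $p$-converges to
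  exactly one normal form, and so does every $h$ with $g\pto h$, to the same one.
  Moreover, $g$ strongly $m$-converges to at most one normal form.
\end{cor}
\begin{proof}
  This follows from Theorems~\ref{thm:cr}, \ref{thm:wn} and~\ref{thm:total}, since
  a normal form reduces only to itself.
\end{proof}

For Example~\ref{exa:tower} this means that the list with a single shared
$\bot$-node is the only reachable normal form. The theorems also cover systems that
behave badly on terms.

\begin{exa}[non-left-linear rules]
  \label{exa:nonlinear}
  Consider the rules
  \[
    a\to c(a),\qquad c(x)\to d(x,c(x)),\qquad d(x,x)\to e,
  \]
  in which all non-variable nodes on the right are new. On terms, $c(a)$ reduces to
  both $e$ and $c(e)$, and these have no common reduct \cite{Klo80}. As a GRS the
  system is weakly non-overlapping, so Theorem~\ref{thm:cr} applies. It also applies
  to the majority rules
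  \[
    \mathsf{maj}(x,x,y)\to x,\qquad \mathsf{maj}(x,y,x)\to x,\qquad
    \mathsf{maj}(y,x,x)\to x.
  \]
  If two of them match at a node, then its three successors coincide, and \ref{N2}
  holds.
\end{exa}

\begin{rem}[overlaps below the root]
  Condition \ref{N1} cannot be relaxed to admit overlaps whose two contractions give
  the same result. For the rules $s(p(x))\to x$ and $p(s(x))\to x$, Endrullis et al.\
  \cite{EGH10} exhibit a term that strongly $m$-converges to both normal forms
  $s^\omega$ and $p^\omega$. All symbols are unary, so no sharing arises, and the same
  reductions exist on term graphs.
\end{rem}

\section{Confluence of Strong \texorpdfstring{$m$}{m}-Convergence}
\label{sec:metric}

By Theorem~\ref{thm:total}, two strongly $m$-converging reductions are joined in the
metric model if their partial order join does not pass through a $\bot$. In this
section we determine when that can be guaranteed.

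We assume that $g^\circ$ is total, and we consider only records $\sigma$ with
$\sigma^\circ\run\sigma$. No cell of such a record is labelled $\bot$. Moreover, if a
cell $a$ has arity $k$, then each port $a.i$ with $i<k$ is equivalent to a cell. This
holds in $\sigma^\circ$, and it is preserved by events and by unions of chains. Hence
every reachable class contains a cell. Call a class \emph{extinct} if it contains a
cell but no live cell. Then $\tg\sigma$ is total iff no extinct class is reachable in
$\sigma$.

\subsection{Systems without Collapsing Rules}

In this subsection $\calR$ has no collapsing rule. For an event with subject $a$, the
point $\ol r$ is then a name, which we call the \emph{target} of the event. It is
either a pattern cell or the name $a/\seq{}$.

\begin{lem}[unreachable extinct classes]
  \label{lem:unreach}
  Let $K$ be an extinct class of $\sigma$ that is not reachable, and let
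  $\sigma\run\tau$. Then the class of $\tau$ that contains $K$ is not reachable.
\end{lem}
\begin{proof}
  We show by induction on the run that the class containing $K$ keeps the same cells
  and stays unreachable.

  An enabled event merges the class of its subject with the class of its target. The
  former has a live cell. The latter has a live cell too, or it consists of a single
  name that is not yet a cell. So neither is the class of $K$, which gains at most some
  ports. By the proof of Lemma~\ref{lem:event}, the event changes the graph of the
  record by a contraction or by a truncation. Neither makes an existing node reachable
  that was not reachable before.

  At a limit ordinal, the class gains no further cells. A path from the root to it would
  pass through finitely many live cells and use finitely many equivalences. It would
  therefore exist in an earlier record.
\end{proof}

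The essential point is that a join cannot exhaust a class unless one of its two
components does so.

\begin{lem}[extinct classes of a join]
  \label{lem:extinct}
  Let $\sigma^\circ\run\sigma$ and $\sigma^\circ\run\tau$. Every extinct class of
  $\sigma\sqcup\tau$ contains an extinct class of $\sigma$ or of $\tau$.
\end{lem}
\begin{proof}
  We begin with two claims about the run to $\tau$. By symmetry they also hold with
  $\sigma$ and $\tau$ exchanged.

  \emph{(1) If a cell $a$ is equivalent in $\tau$ to a live cell $b$, then there are
  cells $a=b_0,\dots,b_k=b$ such that, for each $j<k$, the run performs an event with
  subject $b_j$ and target $b_{j+1}$.}

  We use induction on the run. If $a$ is live, then $a=b$ by \ref{W2}. This covers
  $\sigma^\circ$ and all newly created cells. An event with subject $s$ and target $t$
  changes the live cell associated with an existing cell $a$ only if $a$ was equivalent
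  to $s$. In that case the class either becomes extinct, or its live cell is now $t$ and
  we append $t$ to the chain from $a$ to $s$. At a limit ordinal, $a\approx b$ holds in
  some earlier record in which $b$ is a live cell.

  \emph{(2) If the run performs an event $e$ with subject $s$ and target $t$, and $t$ is
  dead in $\sigma$, then $s$ is dead in $\sigma$.}

  Let $\tau'$ be the record at which $e$ is performed. By Proposition~\ref{prop:join} and
  Lemma~\ref{lem:persist}, $e$ is admissible at $\sigma\sqcup\tau'$. Suppose that $s$ is
  not dead in $\sigma$. Then $s$ is live in $\sigma\sqcup\tau'$, and $e$ is enabled there.
  If $t$ is a pattern cell, it is thus live. If $t=s/\seq{}$, it is not a cell by
  \ref{W3}, and so it is not dead by \ref{W1}. Both cases contradict the assumption on $t$.

  Now let $K$ be an extinct class of $\sigma\sqcup\tau$, and suppose that it contains no
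  extinct class of $\sigma$ or $\tau$. It contains a cell of, say, $\sigma$, and hence a
  cell $a$ that is live in $\sigma$. Since $K$ is extinct, $a$ is dead in $\tau$. The class
  of $a$ in $\tau$ contains a cell $b$ that is live in $\tau$, and $b$ must be dead in
  $\sigma$. Take a chain from $a$ to $b$ as in (1), and apply (2) along it from the end to
  the beginning. It follows that $a$ is dead in $\sigma$, a contradiction.
\end{proof}

\begin{thm}[confluence of strong $m$-convergence]
  \label{thm:mcr}
  In every weakly non-overlapping GRS without collapsing rules, if $g\mto h_1$ and
  $g\mto h_2$, then there is a term graph $h$ with $h_1\mto h$ and $h_2\mto h$.
\end{thm}
\begin{proof}
  Take $g^\circ=g$. By Theorem~\ref{thm:total} and Proposition~\ref{prop:toRun}, there are
  total runs $(\sigma_\iota)_{\iota\le\alpha}$ and $(\tau_\kappa)_{\kappa\le\beta}$ from
  $\sigma^\circ$ with $\tg{\sigma_\alpha}=h_1$ and $\tg{\tau_\beta}=h_2$.

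  Let $K$ be an extinct class of some $\sigma_\iota\sqcup\tau_\kappa$. By
  Lemma~\ref{lem:extinct}, it contains an extinct class of, say, $\sigma_\iota$. That class
  is not reachable, since $\tg{\sigma_\iota}$ is total. As
  $\sigma_\iota\run\sigma_\iota\sqcup\tau_\kappa$ by Proposition~\ref{prop:join},
  Lemma~\ref{lem:unreach} shows that $K$ is not reachable either.

  So all $\tg{\sigma_\iota\sqcup\tau_\kappa}$ are total. In particular, the runs from
  $\sigma_\alpha$ and from $\tau_\beta$ to $\sigma_\alpha\sqcup\tau_\beta$ given by
  Proposition~\ref{prop:join} are total. Proposition~\ref{prop:toRed} and
  Theorem~\ref{thm:total} turn them into the required reductions.
\end{proof}

\subsection{Systems with a Collapsing Rule}

On terms, the system with the single rule $I(x)\to x$ is confluent for strong
$m$-convergence \cite{KKSV95}. On term graphs no collapsing rule is harmless, because the
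construction of Example~\ref{exa:tower} works for all of them. A \emph{constructor} is a
symbol that labels the left root of no rule.

\begin{thm}[failure of metric confluence]
  \label{thm:notmcr}
  If a weakly non-overlapping GRS has a collapsing rule and a binary constructor, then there
  are reductions $g\mto h_1$ and $g\mto h_2$ such that $h_1$ and $h_2$ have no total common
  reduct with respect to $\pto$. In particular, $\mto$ is not confluent.
\end{thm}
\begin{proof}
  Let $\rho$ be the collapsing rule and $\cons$ the constructor. Take disjoint copies
  $L_0,L_1,\dots$ of the left-hand side of $\rho$, with left roots $t_0,t_1,\dots$. In $L_i$,
  replace the variable node $r$ by $t_{i+1}$. Label every other variable node with $\cons$,
  and make it its own two successors. Add nodes $s_i=\cons(t_i,s_{i+1})$. This gives a total
  term graph $g=g^\circ$ with root $s_0$.

  Let $e_i$ be the event of the $\rho$-redex at $t_i$. It is enabled at $\sigma^\circ$, and so
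  by Lemma~\ref{lem:persist} it is admissible at all records considered below. Adding its
  effect kills $t_i$ and makes it equivalent to $t_{i+1}$. Let $\sigma_1$ be the result of the
  run $e_0,e_2,e_4,\dots$, and $\sigma_2$ that of $e_1,e_3,e_5,\dots$. In these runs each dead
  cell $t_i$ is equivalent to the live cell $t_{i+1}$, so they are total. Hence $g\mto h_j$ for
  $h_j=\tg{\sigma_j}$.

  We claim that every record $\tau$ with $\sigma^\circ\run\tau$ has the following properties:
  \begin{enumerate}[label=(\alph*)]
  \item If $t_i\approx t_j$ and $i<j$, then $t_i,\dots,t_{j-1}$ are dead.
  \item A live cell that is equivalent to some $t_i$ is one of the $t_j$.
  \end{enumerate}
  Both hold in $\sigma^\circ$ and pass to unions of chains. Consider an enabled event. If its
  subject is some $t_k$, then $e_k$ is enabled too, and by Lemma~\ref{lem:local}(ii) we may
  assume that the event is $e_k$. As $t_k$ is live, (a) shows that its class contains only $t_i$
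  with $i\le k$, and that the class of $t_{k+1}$ contains only $t_j$ with $j>k$. Merging the two
  classes and killing $t_k$ preserves (a) and (b). If the subject is none of the $t_k$, then by
  (b) its class contains no $t_i$. This class loses its live cell and is merged with at most one
  other class. So the classes of the $t_i$ are not merged with one another and gain no live cell.
  This proves the claim.

  Now suppose that $h_1\pto h$ and $h_2\pto h$. By Proposition~\ref{prop:toRun} we have
  $h=\tg{\tau_1}=\tg{\tau_2}$ with $\sigma_j\run\tau_j$. The cells $s_i$ never die, since $\cons$
  is a constructor. So in both records the node at the position
  $\pi_i=\seq{1,\dots,1,0}$, with $i$ ones, is the class of $t_i$. From $\tau_1$ we get
  $\pi_i\sim_h\pi_{i+1}$ for even $i$, and from $\tau_2$ we get it for odd $i$. Hence all $t_i$
  are equivalent in $\tau_1$. By (a) they are all dead, and by (b) their class has no live cell.
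  Thus $h(\pi_0)=\bot$.
\end{proof}

\section{Conclusions}
\label{sec:concl}

Taking the limit inferior of contexts gives term graph rewriting a confluent and normalising
infinitary calculus, in which the sharing of the result is independent of the order of
evaluation. The hypotheses are weaker than those needed for terms. The reason is that a graph
step never copies a redex, so that a whole reduction can be described by a growing set of facts.
The partial order model is what makes this description exact. The join of two records may contain
a class all of whose cells are dead, and $\bot$ is the value that strong $p$-convergence assigns to
it. The metric model has no such value. Accordingly, given a binary constructor, it is confluent
precisely when no rule is collapsing.

\subsubsection*{Related Work}

The idea of defining convergence by the limit inferior of contexts, and of locating $\bot$ at the
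positions that are contracted cofinally often, is taken from Bahr \cite{Bah14}, who builds on work
of Blom \cite{Blo04} for the lambda calculus. The order on term graphs and the two calculi that we
study are also due to Bahr \cite{Bah12,Bah18}. The closest earlier results are confluence up to
bisimilarity \cite{Bah12} and the infinitary strip lemma \cite{Bah17}. Our proofs use neither.

The ingredients of records are familiar from finite rewriting. That non-overlapping graph redexes
commute goes back to Staples \cite{Sta80} and Barendregt et al.\ \cite{BEG87}. Our condition on
overlaps is modelled on the weakly regular systems of \cite{BEG87}, without their left-linearity.
Keeping a contracted node as an alias of its contractum is the indirection technique of graph
reducers \cite{Tur79}. Naming new nodes after the redex that creates them follows labelled rewriting
\cite{Mar91}, and Kennaway et al.\ \cite{KKSV93} view graph reductions as sets of events. Ariola and
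Klop \cite{AK96} restore finite confluence by contracting a circular redex to a special constant. Our
events do the same, but Proposition~\ref{prop:toRed} recovers this effect from unmodified steps.
Transfinite tiling diagrams are a standard tool in infinitary rewriting \cite{KV03}. What we add is
that the limit inferior is computed by a union of records (Lemma~\ref{lem:limit}), which makes the
diagram close at all limit ordinals.

\subsubsection*{Future Work}

The counterexample of Theorem~\ref{thm:notmcr} starts from an infinite term graph. We have not
determined which systems with collapsing rules are confluent in the metric model when only finite
initial graphs are allowed. Our method also does not cover rewriting with binders. There a step may
copy part of the graph, together with the redexes in it, and Lemma~\ref{lem:local} no longer holds as
stated.

\end{document}
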